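# ON MAXIMUM LIKELIHOOD ESTIMATION OF THE EXTREME VALUE INDEX IN THE WHOLE DOMAIN OF ATTRACTION

Claude

*Autonomous unpublished manuscript*

We count the solutions of the generalized Pareto likelihood equations and expand the maximum likelihood estimator, for every real extreme value index, every distribution in the domain of attraction and every intermediate sequence. This gives all its limit laws given the threshold, gives the exact range of asymptotic normality, and settles the boundary index $-1$.

**1. Introduction.** Let $X_{1,n}\le\dots\le X_{n,n}$ be the order statistics of an i.i.d. sample from a distribution function $F$ with upper endpoint $x^*$, and put $Q(s)=F^{\leftarrow}(1-s)$. We assume that $F$ is in a max-domain of attraction with index $\gamma_0\in\mathbb R$. That is, for some positive function $a$ and all $t>0$,

$$
y_s(t):=\frac{Q(st)-Q(s)}{a(s)}\ \to\ q(t):=\frac{t^{-\gamma_0}-1}{\gamma_0},\qquad s\downarrow0. \tag{1}
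$$

Let $k=k_n\to\infty$ with $k/n\to0$. The index is commonly estimated by fitting the generalized Pareto density $h_{\gamma,\sigma}(y)=\sigma^{-1}(1+\gamma y/\sigma)^{-1/\gamma-1}$ to the excesses over $X_{n-k,n}$. With $L_n=\prod_{i=1}^k h_{\gamma,\sigma}(X_{n-i+1,n}-X_{n-k,n})$, the likelihood equations are

$$
\partial_\gamma\log L_n=\partial_\sigma\log L_n=0. \tag{2}
$$

Following Smith (1987) and Drees (1998), Drees, Ferreira and de Haan (2004) proved that (2) has an asymptotically normal solution. They assume $\gamma_0>-1/2$, a second-order refinement of (1) with rate function $\Phi$, and $\Phi(k/n)=O(k^{-1/2})$.

Zhou (2009) obtained a consistent solution for $\gamma_0>-1$ under the first-order condition. Zhou (2010) extended asymptotic normality to $-1<\gamma_0\le-1/2$ under second-order conditions, and proved inconsistency for $\gamma_0<-1$. On the irregular range see also Smith (1985), Peng and Qi (2009) and, for a penalized likelihood, Wang et al. (2019). For $\gamma_0>-1/2$, again under second-order conditions, Einmahl et al. (2022) proved uniqueness in a shrinking neighborhood, and Dombry, Padoan and Rizzelli (2023) treated the global maximizer. Zhang and Shaby (2022) studied uniqueness for exact generalized extreme value samples. As far as we know, the available limit laws for (2) all require a bias of order at most $k^{-1/2}$, and none covers $\gamma_0=-1$.

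Here we assume only (1). We show that (2) has two solutions or none in any range $\gamma\le M$ with $M>\max(\gamma_0,0)$, and we expand the maximum likelihood estimator (m.l.e.) up to $o_p(k^{-1/2})$, however large its bias. For $-1/2\le\gamma_0\le0$ the bias can push the fitted endpoint against the sample maximum. The limit law is then not normal, and we determine exactly when this happens. For Gaussian data, for example, the m.l.e. is asymptotically normal if and only if $k=o(n^{3/4}(\log n)^{-3/8})$. At $\gamma_0=-1$ and with negligible bias, a solution exists with limiting probability $1/2$.

We use the reduction to the variable $\tau=\gamma/\sigma$ found in Davison (1984) and Grimshaw (1993). For $1+\tau y>0$ put

$$
R(\tau,y)=\frac{y}{1+\tau y},\qquad \phi_j(\tau,y)=\int_0^y\frac{x^j}{(1+\tau x)^{j+1}}\,dx. \tag{3}
$$

These functions increase in $y$ and decrease in $\tau$. They satisfy $\partial_\tau\phi_j=-(j+1)\phi_{j+1}$, $R=\phi_0-\tau\phi_1$ and $\phi_j\le R^j\phi_0$. For a law $\mu$ of excesses define the following functions of $\tau$:

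$$
\begin{aligned}
A_j&=\int\phi_j\,d\mu, & \Gamma&=\tau A_0=\int\log(1+\tau y)\,d\mu,\\
B&=\int R\,d\mu=\Gamma', & m&=1-\tau B=\int\frac{d\mu}{1+\tau y}.
\end{aligned} \tag{4}
$$

The mean log-likelihood is $-\log\sigma-A_0/\sigma-\Gamma$. It is strictly unimodal in $\sigma$, with maximum $\ell=-\log A_0-1-\Gamma$ at $\sigma=A_0$. Moreover $\ell'=g/A_0$, where

$$
g=A_1-A_0B=(1+\Gamma)A_1-A_0^2,\qquad \tau^2g=(1+\Gamma)m-1. \tag{5}
$$

So for the empirical law of the excesses, the solutions of (2) are the pairs $(\Gamma(\tau),A_0(\tau))$ with $g(\tau)=0$.

The proof has two steps. We count the zeros of $g$ by finding the sign of $g'$ at the zeros only, which remains possible arbitrarily close to the singularity at the sample maximum. We then locate the larger zero by comparison with the excess distribution capped at a high quantile. In general the centering depends on the random threshold, as is familiar for Hill's estimator [Csörgő and Viharos (1995)].

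Expressions at $\gamma=0$ or $\gamma_0=0$ are read as limits, $x^+=x\vee0$, and "w.h.p." means with probability tending to 1.

**2. Limit laws of the maximum likelihood estimators.** Throughout, (1) holds and $k$ is any intermediate sequence. Write $X_i=Q(U_i)$ with i.i.d. uniform $U_i$, and let $S_n=U_{k+1,n}$. The excesses are then $a(S_n)y_{S_n}(T_i)$, where $T_1,\dots,T_k$ are i.i.d. uniform and independent of $S_n$.

The word *conditionally* means given $S_n=s_n$, for an arbitrary sequence $s_n\sim k/n$. For continuous $F$ this is conditioning on the threshold. Theorem 2.1 and the first part of Theorem 2.2 hold both conditionally and unconditionally.

Two further conditions appear only in supplementary statements. One is the von Mises condition

$$
Q\text{ is locally absolutely continuous near }0\quad\text{and}\quad -sQ'(s)\sim a(s). \tag{6}
$$

The other expresses asymptotic normality of the threshold:

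$$
k^{1/2}\,y_{k/n}(1-xk^{-1/2})\to x\qquad\text{for all }x\in\mathbb R. \tag{7}
$$

Condition (7) follows from (6) for every $k$. It also follows from the hypotheses of Drees, Ferreira and de Haan (2004).

Fix $M>\gamma_0^+$. The m.l.e. $(\hat\gamma_n,\hat\sigma_n)$ is the maximizer of $L_n$ over $[-1,M]\times(0,\infty)$. As in del Castillo and Serra (2015) we include $\gamma=-1$, where $h_{-1,\sigma}$ is the uniform density on $[0,\sigma]$. Let $\mathcal E_n$ be the sure event if $\gamma_0>-1$ and the empty event if $\gamma_0<-1$. If $\gamma_0=-1$, let

$$
\mathcal E_n=\{H_n>-1\},\qquad H_n=\frac1k\sum_{i=1}^k\log\frac{x^*-X_{n-i+1,n}}{x^*-X_{n-k,n}}.
$$

THEOREM 2.1. *For every $\gamma_0\in\mathbb R$, w.h.p. the m.l.e. exists, is unique, and the following hold.*

(i) *On $\mathcal E_n$, system (2) has exactly two solutions with $\gamma\le M$. One is the m.l.e. The other is a saddle point with $-1<\gamma\le-1+k^{-2}$.*

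(ii) *Off $\mathcal E_n$, it has no solution with $\gamma\le M$, and $(\hat\gamma_n,\hat\sigma_n)=(-1,X_{n,n}-X_{n-k,n})$.*

*Under (6) one may take $M=\infty$.*

REMARK 2.1. In general some bound $M$ is needed. If $X_{n-k+1,n}=X_{n-k,n}$, then $L_n\to\infty$ as $\sigma\downarrow0$ for each $\gamma>k-1$. This tie occurs w.h.p. for $X_i=\lfloor U_i^{-3}+U_i^{-1}\rfloor$ and $k=\lfloor n^{4/5}\rfloor$, although the usual second-order and bias conditions hold. Indeed, before rounding, the threshold is asymptotically normal with spread of order $n^{1/5}$, while the next spacing has order $n^{-1/5}$.

To define the centering, take $j_n\to\infty$ with $j_n\le\log k$. For $-1<\gamma_0\le-1/2$, let $j_n$ grow slowly enough for (19) below. This is always possible and restricts neither $F$ nor $k$. Given $s$, put

$$
t_n=\frac{j_n}{ns},\qquad y^\circ(t)=y_s(t\vee t_n),\qquad \theta^\circ=-\frac1{y_s(t_n)}.
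$$

A superscript $\circ$ marks the functions (4) and (5) for the law of $y^\circ(T)$, with $T$ uniform. Let $\tau_n$ be the largest zero of $g^\circ$ in $(\theta^\circ,\gamma_0+1]$, and $\tau_n=\theta^\circ$ if there is none. Thus $\tau_n$ describes the generalized Pareto fit to the true excess distribution, with observations capped at $Q(j_n/n)$.

Let $N_n=k^{-1/2}\sum_i(-\log T_i-1)$. If $\gamma_0>-1/2$, let $Z_n=k^{-1/2}\sum_i(z(T_i)-\int_0^1z)$, where

$$
z(t)=(1+\gamma_0)(1+2\gamma_0)\Big\{(1+\gamma_0)^2\,\frac{t^{\gamma_0}-1-\gamma_0\log t}{\gamma_0^2}+(2+\gamma_0)\log t\Big\}.
$$

If $\gamma_0\le-1/2$, let $Z_n=0$.

THEOREM 2.2. *Let $\gamma_0\ge-1$. Take $s=S_n$, $\theta=-a(s)/(X_{n,n}-Q(s))$ and*

$$
\bar\tau_n=\max\big(\tau_n+k^{-1/2}Z_n,\ \theta\big). \tag{8}
$$

*Then, on $\mathcal E_n$,*

$$
\begin{aligned}
\hat\gamma_n&=\Gamma^\circ(\bar\tau_n)+k^{-1/2}\gamma_0N_n+o_p(k^{-1/2}),\\
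\hat\sigma_n/a(s)&=A_0^\circ(\bar\tau_n)+k^{-1/2}N_n+o_p(k^{-1/2}).
\end{aligned} \tag{9}
$$

*If $\gamma_0>-1$ and (7) holds, the same is true with $s=k/n$, provided $k^{-1/2}\gamma_0W_n$ is added on the right of the second line. Here $W_n=k^{1/2}(1-nS_n/k)$ is asymptotically standard normal and independent of the $T_i$.*

Let $(\gamma_n,\sigma_n)$ be the value of $(\Gamma^\circ,A_0^\circ)$ at $\tau_n\vee(-1/y_s(1/k))$. It tends to $(\gamma_0,1)$. Put

$$
\pi_n=k\,P\{1+\tau_ny_s(T)<0\},\qquad w_n=\frac{a(s/k)}{a(s)\,y_s(1/k)^2}. \tag{10}
$$

So $\pi_n$ is the expected number of observations beyond the endpoint of the deterministic fit. Below, $N$ and $W$ are standard normal, $E$ is standard exponential, and the three are independent.

COROLLARY 2.1. *Let $\gamma_0>-1$, $p=(1+2\gamma_0)^+$ and $s=s_n$. The following hold conditionally.*

(i) *If $\min(\pi_n,k^{1/2}w_n)\to0$, then*

$$
k^{1/2}\begin{bmatrix}\hat\gamma_n-\gamma_n\\ \hat\sigma_n/a(s)-\sigma_n\end{bmatrix}\xrightarrow{d}
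\mathcal N\left(0,\begin{bmatrix}\gamma_0^2+p&\gamma_0-p\\ \gamma_0-p&1+p\end{bmatrix}\right). \tag{11}
$$

*The condition is automatic for $\gamma_0>0$ and for $\gamma_0<-1/2$.*

(ii) *If $\pi_n\to\pi\in(0,\infty]$ and $k^{1/2}w_n\to r\in(0,\infty]$, then $w_n=k^{\gamma_0+o(1)}$ and*

$$
\frac1{w_n}\begin{bmatrix}\hat\gamma_n-\gamma_n\\ \hat\sigma_n/a(s)-\sigma_n\end{bmatrix}\xrightarrow{d}
\frac{q(E\wedge\pi)-q(1\wedge\pi)}{1+\gamma_0}\begin{bmatrix}1\\-1\end{bmatrix}+\frac Nr\begin{bmatrix}\gamma_0\\1\end{bmatrix}. \tag{12}
$$

(iii) *Some centering and scaling make $\hat\gamma_n$ asymptotically standard normal if and only if $\min(\pi_n,k^{1/2}w_n)\to0$.*

*Under (7) all of this holds unconditionally with $s=k/n$, after adding $\gamma_0^2$ to the second variance in (11) and $\gamma_0W/r$ to the second component of the limit in (12).*

REMARK 2.2. Every subsequence has a further subsequence of type (i) or (ii), so the list of limit laws for $\hat\gamma_n$ is complete. For $\gamma_0>-1/2$ the unconditional covariance matrix is that of Drees, Ferreira and de Haan (2004). Under their hypotheses, comparison of the two results identifies $\gamma_n-\gamma_0$ with their bias term up to $o(k^{-1/2})$. Without (7), the centering in Corollary 2.1 stays random.

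Recall the second-order condition

$$
\frac{y_s(t)-q(t)}{\Phi(s)}\to\Psi(t)=\begin{cases}(t^{-\gamma_0-\rho}-1)/(\gamma_0+\rho),&\rho<0,\\ -t^{-\gamma_0}(\log t)/\gamma_0,&\rho=0\ne\gamma_0,\end{cases} \tag{13}
$$

where $\Phi(s)\to0$ is eventually of one sign and $|\Phi|$ is regularly varying at 0 with index $-\rho$.

COROLLARY 2.2. *Let $\gamma_0=-1$ and suppose that*

$$
b_n:=k^{1/2}\Big(1+\int_0^1\log\frac{x^*-Q(s_nt)}{x^*-Q(s_n)}\,dt\Big)\to b\in[-\infty,\infty].
$$

*Conditionally, (2) has a solution with $\gamma\le M$ with limiting probability $P(N>-b)$, and*

$$
k^{1/2}(\hat\gamma_n+1)\xrightarrow{d}(b+N)^+\ \text{ if }b<\infty,\qquad k^{1/2}(\hat\gamma_n-\gamma_n)\xrightarrow{d}N\ \text{ if }b=\infty.
$$

*If (13) holds and $k^{1/2}\Phi(k/n)\to\lambda\in\mathbb R$, this is true unconditionally, with $b=\lambda\rho/(1-\rho)^2$ for $\rho<0$ and $b=\lambda$ for $\rho=0$.*

The next result gives the sharp replacement for the condition $\Phi(k/n)=O(k^{-1/2})$, in the only range of $\gamma_0>-1$ where a restriction is needed.

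COROLLARY 2.3. *Assume (13) with $\rho<0$ and $-1/2\le\gamma_0\le0$. Put*

$$
\kappa=\frac{\rho^2}{|\gamma_0+\rho|(1-\rho)(1+\gamma_0)(1+\gamma_0-\rho)},\qquad
D_n=\begin{cases}2k^{-1/2}\log k,&\gamma_0=-1/2,\\[2pt] \dfrac{|\gamma_0|k^{\gamma_0}}{(1+\gamma_0)^2(1+2\gamma_0)},&-1/2<\gamma_0<0,\\[6pt] 1/\log k,&\gamma_0=0,\end{cases}
$$

*and suppose that $\kappa\Phi(k/n)/D_n\to\lambda\in[-\infty,\infty]$.*

(i) *If $\gamma_0<0$, then $w_n\sim\gamma_0^2k^{\gamma_0}$ and $\pi_n\to(\lambda^+)^{1/|\gamma_0|}$. Hence (11) holds if and only if $\lambda\le0$.*

(ii) *If $\gamma_0=0$, then $w_n\sim(\log k)^{-2}$. Moreover $\pi_n\to0$ for $\lambda<1$, and $\pi_n\to\infty$ for $\lambda>1$.*

The criterion of Corollary 2.1 can also be evaluated in examples with $\rho=0$.

COROLLARY 2.4. *Let $F$ be normal, $s=k/n$ and $k_n^*=n^{3/4}(\log n)^{-3/8}$. Unconditionally, $\hat\gamma_n$ is asymptotically normal if and only if $k/k_n^*\to0$, and then $k^{1/2}(\hat\gamma_n-\gamma_n)\xrightarrow{d}N$. If $k/k_n^*\to\infty$, then $(\hat\gamma_n-\gamma_n)/w_n$ has a standard Gumbel limit. For $k=\lfloor n^\beta\rfloor$ with $3/4<\beta<1$, the scale $w_n$ has exact order $(\log n)^{-2}$.*

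**3. Proofs.** The variable $S_n$ is independent of the $T_i$, and $nS_n/k\xrightarrow{p}1$. So a convergence in probability that holds conditionally for every $s_n\sim k/n$ also holds unconditionally. We therefore fix $s=s_n$ and write $y=y_s$.

Unmarked functions $A_j,B,\Gamma,m,g$ now refer to the sample $y(T_i)$. A tilde refers to the capped sample $y^\circ(T_i)$, and a superscript $\infty$ to the law of $q(T)$. Write $\mathbb P_kf=k^{-1}\sum_if(T_i)$ and $\int f=\int_0^1f(t)\,dt$. Inequalities are meant for large $n$. The constants $c,C>0$ and the arbitrarily small $\varepsilon>0$ may change from line to line.

We use the following standard consequences of (1) [de Haan and Ferreira (2006), Lemma 1.2.9, Proposition B.1.9 and Theorem B.2.18]. The convergence is locally uniform, and for $0<t\le1$,

$$
ct^{-\gamma_0+\varepsilon}\le\frac{a(st)}{a(s)}\le Ct^{-\gamma_0-\varepsilon},\qquad y(t)\le Ct^{-\gamma_0^+-\varepsilon}. \tag{14}
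$$

If $\gamma_0<0$, then $y(0):=(x^*-Q(s))/a(s)\to1/|\gamma_0|$, and hence $y(0)-y(t)\le Ct^{|\gamma_0|-\varepsilon}$.

Put $\vartheta(x)=-1/y(x/k)$, $Y=\max_iy(T_i)$ and $E_n=k\min_iT_i$. Then $\theta=-1/Y=\vartheta(E_n)$ and $E_n\xrightarrow{d}E$. Also put

$$
\theta'=-1/y(t_n/2),\qquad\theta^*=-1/y(0),\qquad\theta_1=(1-k^{-3})\theta.
$$

W.h.p. $\theta^\circ<\theta'\le\theta\le\theta^*$, and all these points tend to $\gamma_0\wedge0$.

For $\gamma_0\le0$ we have, locally uniformly in $x>0$,

$$
\frac{\vartheta(x)-\vartheta(1)}{w_n}\to q(x),\qquad w_n=k^{\gamma_0+o(1)}. \tag{15}
$$

To see this, use $y(x/k)-y(1/k)=y_{s/k}(x)\,a(s/k)/a(s)$. Since $y(x/k)\ge0$ and $q(\infty)=-\infty$, this identity gives $a(s/k)/a(s)=o(y(1/k))$. Thus $y(x/k)\sim y(1/k)$, and (15) follows from the identity and (14).

Finally, differentiation of (5) gives

$$
g'=A_1(B+2A_0)-2(1+\Gamma)A_2. \tag{16}
$$

LEMMA 3.1. *Locally uniformly on $(\gamma_0\wedge0,\infty)$, we have $A_j\xrightarrow{p}A_j^\infty$ and $A_j^\circ\to A_j^\infty$. On this interval,*

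$$
g^\infty(\tau)=(\gamma_0-\tau)\operatorname{var}R(\tau,q(T)). \tag{17}
$$

*Consequently $\tau_n\to\gamma_0$, and $g^\circ<0$ on $(\tau_n,\gamma_0+1]$.*

PROOF. Fix $\tau$. Then $\phi_j(\tau,y(t))$ is bounded if $\gamma_0<0$, and is at most $C(1-\log t)$ if $\gamma_0\ge0$. Dominated convergence and Chebyshev's inequality give pointwise convergence. Monotonicity in $\tau$ makes it locally uniform.

The survival function of $X=q(T)$ is $1+\gamma_0x$ times its density. So $\mathbb E\int_0^Xf=\mathbb E[(1+\gamma_0X)f(X)]$ for $f\ge0$. With $R=R(\tau,X)$ this yields

$$
A_j^\infty=\mathbb E\big[R^j\{1+(\gamma_0-\tau)R\}\big].
$$

Substitution in $g=A_1-A_0B$ gives (17). The last assertions follow, since $\theta^\circ\to\gamma_0\wedge0$. $\square$

At $\tau=\gamma_0$ we have $R=(1-T^{\gamma_0})/\gamma_0$. For $\gamma_0>-1$ the same formula gives

$$
A_0^\infty=1,\qquad A_1^\infty=B^\infty=\frac1{1+\gamma_0},\qquad A_2^\infty=\mathbb ER^2=\frac2{(1+\gamma_0)(1+2\gamma_0)^+}. \tag{18}
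$$

For these values the right-hand side of (16) is $-\iota$, where $\iota=1/\{(1+\gamma_0)^2(1+2\gamma_0)^+\}\in(0,\infty]$.

We can now specify $j_n$ for $-1<\gamma_0\le-1/2$. Let $J_n$ be the infimum of $\int R^2\big((\tau_n\vee\theta^*)+k^{-1/4},y^\circ\big)$ over $s\in[k/(2n),2k/n]$ and over all values in $[1,\log k]$ of the cap parameter. The proof that $\tau_n\to\gamma_0$ used only $s\to0$ and $t_n\to0$. Hence $J_n\to\infty$, by Fatou's lemma and (18). Our requirement is

$$
j_n=o(J_n). \tag{19}
$$

By Lemma 3.1 we can choose $\epsilon_n\to0$ slowly enough for the following. First, $\epsilon_n\ge1/\log k$. Second, $\tau_n$, $\theta^\circ$ and $\theta^*$ lie within $\epsilon_n/2$ of their limits. Third, w.h.p.,

$$
g<0\text{ on }[\gamma_0+\epsilon_n,1/\epsilon_n],\qquad g>0\text{ on }[\epsilon_n,\gamma_0-\epsilon_n]\ \text{ if }\gamma_0>0. \tag{20}
$$

Let $I_n=[\theta',\gamma_0+\epsilon_n]$ if $\gamma_0\le0$, and $I_n=[\gamma_0-\epsilon_n,\gamma_0+\epsilon_n]$ otherwise. Let $I_n^*=I_n\cap[\theta_1,\infty)$.

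LEMMA 3.2. *For $\tau\in I_n$ and $0<t\le1$,*

$$
R(\tau,y^\circ(t))\le Ct^{(\gamma_0\wedge0)-\varepsilon},\qquad\phi_j(\tau,y^\circ(t))\le Ct^{j(\gamma_0\wedge0)-\varepsilon}. \tag{21}
$$

*If $\gamma_0\le0$ and $\tau=\theta^*$, these bounds also hold for $y$ in place of $y^\circ$. Uniformly on $I_n$, we have $A_0^\circ\to1$ and, if $\gamma_0>-1$,*

$$
A_1^\circ\to\frac1{1+\gamma_0},\qquad B^\circ\to\frac1{1+\gamma_0},\qquad(g^\circ)'\to-\iota. \tag{22}
$$

PROOF. If $\gamma_0>0$, use $R\le1/\tau$ and (14). Let $\gamma_0\le0$. We have $\tau\ge-1/y(t/2)$ for $t\ge t_n$, and for all $t$ when $\tau=\theta^*$. Then

$$
R(\tau,y(t))\le\frac{y(t)\,y(t/2)}{y(t/2)-y(t)}\le Ct^{\gamma_0-\varepsilon},
$$

by (14), because the denominator equals $y_{st}(1/2)\,a(st)/a(s)$. Next, $\phi_0\le y\vee R$ if $\gamma_0=0$, and $\phi_0=|\tau|^{-1}\log(1+|\tau|R)$ if $\gamma_0<0$. With $\phi_j\le R^j\phi_0$ this proves (21).

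The limits follow from (16), (18) and dominated convergence. For $A_2^\circ$ when $\gamma_0\le-1/2$, use Fatou's lemma instead. $\square$

LEMMA 3.3. *Uniformly on $I_n^*$,*

$$
A_0=A_0^\circ+k^{-1/2}(N_n+o_p(1)),\qquad\Gamma=\Gamma^\circ+k^{-1/2}(\gamma_0N_n+o_p(1)), \tag{23}
$$

$$
0\le B-\tilde B\le O_p(j_n/k)/(\tau-\theta), \tag{24}
$$

*and, if $\gamma_0>-1/2$,*

$$
g=g^\circ+k^{-1/2}(\iota Z_n+o_p(1))+O_p(k^{-1+\varepsilon})/(\tau-\theta). \tag{25}
$$

PROOF. Let $\mathbb F_k$ be the empirical distribution function of the $T_i$, and $\alpha(t)=k^{1/2}(\mathbb F_k(t)-t)$. This process is asymptotically equicontinuous, and $\sup_t|\alpha(t)|/t^\beta=O_p(1)$ for $\beta<1/2$ [Shorack and Wellner (1986), Chapter 11]. For nonincreasing $f\ge0$, let $t_f(x)$ be the length of the interval $\{f>x\}$. Then

$$
k^{1/2}\Big(\mathbb P_kf-\int f\Big)=\int_0^\infty\alpha(t_f(x))\,dx, \tag{26}
$$

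with a left limit of $\alpha$ where that interval is open on the right.

Take $f=\phi_j(\tau,y^\circ)$, with $j=0$, or with $j=1$ and $\gamma_0>-1/2$. By (21), $f\le Ct^{-\beta'}$ for some $\beta'<1/2$. Choosing $\beta\in(\beta',1/2)$, we see that the range $x>L$ contributes at most $O_p(1)L^{1-\beta/\beta'}$ to (26).

The limit $f_\infty=\phi_j(\gamma_0,q)$ is continuous and strictly decreasing. Hence $t_f\to t_{f_\infty}$ uniformly in $x$ and $\tau\in I_n$. By equicontinuity we may therefore replace $f$ by $f_\infty$ in (26), with uniform error $o_p(1)$. The two limit functions are $-\log t$ and $(t^{\gamma_0}-1-\gamma_0\log t)/\gamma_0^2$.

The cap affects $O_p(j_n)$ observations. For each of them $R\le1/(\tau-\theta)$, which gives (24). Also $\phi_0\le\phi_0(\tau,Y)=O_p(k^\varepsilon)$ on $I_n^*$. This follows from (14), using $\phi_0(\theta_1,Y)=3Y\log k$ if $\gamma_0\le0$, and $\phi_0\le C\log(1+CY)$ otherwise. Thus

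$$
A_0-\tilde A_0=O_p(k^{-1+\varepsilon}),\qquad A_1-\tilde A_1=O_p(k^{-1+\varepsilon})/(\tau-\theta).
$$

This proves (23). For (25), linearize $g=(1+\tau A_0)A_1-A_0^2$ using (22), and note that

$$
\iota z=(1+\gamma_0)\phi_1(\gamma_0,q)-\frac{2+\gamma_0}{1+\gamma_0}\,\phi_0(\gamma_0,q).\qquad\square
$$

PROPOSITION 3.1. *The following holds w.h.p. Off $\mathcal E_n$, we have $g<0$ on $(\theta,1/\epsilon_n]$. On $\mathcal E_n$, the function $g$ has exactly two zeros $\check\tau$ and $\hat\tau$ in this interval, and*

$$
\check\tau<\theta_1<\hat\tau,\qquad\hat\tau\in I_n,\qquad g'(\check\tau)>0>g'(\hat\tau),\qquad 1+\Gamma(\theta_1)\ge k^{-3/5}.
$$

PROOF. Let $V=1/(1+\tau y)$ and $m_2=\mathbb P_kV^2$. Then $\tau\Gamma'=1-m$ and $\tau m'=m_2-m$. At a zero $\tau<0$ of $g$ we have $1+\Gamma=1/m$ and $m>1$, and (5) gives

$$
m|\tau|^3g'=m^3-m^2+m-m_2. \tag{27}
$$

On $(\theta,\theta_1]$ the largest observation alone gives $m\ge k^2$, while always $m_2\le km^2$. So $g'>0$ at every zero there. Also $g<0$ near $\theta$, because $\Gamma\to-\infty$. Hence $(\theta,\theta_1]$ contains exactly one zero if $g(\theta_1)>0$, and none if $g(\theta_1)<0$. By (20) it remains to study $[\theta_1,\gamma_0+\epsilon_n]$.

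CASE $\gamma_0<-1$. By (23), $\Gamma(\gamma_0+\epsilon_n)\xrightarrow{p}\gamma_0$. Since $\Gamma$ increases, $1+\Gamma<0$ and thus $g<0$ on $(\theta,\gamma_0+\epsilon_n]$.

CASE $-1<\gamma_0\le0$. By (23), $A_0\to1$ and $\Gamma\to\gamma_0$ in probability, uniformly on $I_n^*$. At a zero of $g$ we have $A_1=A_0^2/(1+\Gamma)$ and $B=A_1/A_0$. So both tend to $1/(1+\gamma_0)$, uniformly over the zeros in $I_n^*$.

For each $\eta>0$ we have $A_2\ge A_2(\gamma_0+\eta)\xrightarrow{p}A_2^\infty(\gamma_0+\eta)$ on $I_n^*$. This limit increases to the value in (18) as $\eta\downarrow0$. By (16), w.h.p. $g'<0$ at every zero in $I_n^*$, so there is at most one. There is exactly one, because $(1+\Gamma)m\ge ck^2$ at $\theta_1$ and $g(\gamma_0+\epsilon_n)<0$.

CASE $\gamma_0>0$. The same argument and (20) give exactly one zero in $I_n$, with $g'<0$. We show that $g>0$ on $[\theta_1,\epsilon_n]$.

First, $\Gamma\xrightarrow{p}0$ uniformly on this interval. At $\epsilon_n$ this follows from Lemma 3.1 and monotonicity. At $\theta_1$, note that $y(x/k)/y(1/k)\to x^{-\gamma_0}$ by regular variation of $Q$. So for fixed $\eta\in(0,1)$ only $O_p(1)$ observations exceed $\eta Y$, and

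$$
0\ge\Gamma(\theta_1)\ge\log(1-\eta)-O_p(k^{-1}\log k).
$$

Next, $\tau^2\phi_1=x-1+e^{-x}$ with $x=\tau\phi_0$, and $x-1+e^{-x}\ge x^2/(2+x^+)$. Hence $\phi_0^2\le\phi_1(2+\tau^+\phi_0)$. By the Cauchy–Schwarz inequality,

$$
\mathbb P_k(\phi_01_{(0,\eta]})\le A_1^{1/2}\{2\mathbb F_k(\eta)+\Gamma^+\}^{1/2}.
$$

For $t>\eta$ we have $\phi_0\to q$ and $\phi_1\to q^2/2$ uniformly. Therefore

$$
\frac{A_0}{A_1^{1/2}}\le\frac{\int_\eta^1q}{\big(\frac12\int_\eta^1q^2\big)^{1/2}}+(2\eta)^{1/2}+o_p(1).
$$

As $\eta\downarrow0$, the first term tends to $\{(1-2\gamma_0)/(1-\gamma_0)\}^{1/2}<1$ if $\gamma_0<1/2$. Otherwise $\int q^2=\infty$, and it tends to 0 by the Cauchy–Schwarz inequality. So $g=(1+\Gamma)A_1-A_0^2>0$ w.h.p.

CASE $\gamma_0=-1$. Write $\delta=\tau-\theta^\circ$. On $I_n$ we have $R(\tau,y^\circ(t))\le\min(1/\delta,Ct^{-1-\varepsilon})$, so

$$
B^\circ+m^\circ\le C\delta^{-\varepsilon}. \tag{28}
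$$

Let $\theta_2=(1-k^{-7/4})\theta$ and $\theta_3=\theta^\circ+k^{-2/3}$. By (15), w.h.p. $\theta^*-\theta\ge k^{-1-\varepsilon}$, and $V\le k^{1+\varepsilon}$ for all $\tau>\theta$ and every observation except the largest. Also $\theta^*-\theta^\circ=O(k^{-1+\varepsilon})$. Thus $\theta_1<\theta_2<\theta^*<\theta_3$ w.h.p.

By (28), $\Gamma^\circ$ varies by $o(k^{-1/2})$ on $[\theta',\theta^\circ+2k^{-2/3}]$. By Lemma 3.2, removing the cap changes $\Gamma^\circ(\theta^*)$ by $O(t_n^{1-\varepsilon})$. Since $H_n=\Gamma(\theta^*)$, (23) yields, with $b_n$ as in Corollary 2.2,

$$
\sup_{[\theta_1,\theta_3]}|\Gamma-H_n|=o_p(k^{-1/2}),\qquad k^{1/2}(1+H_n)=b_n-N_n+o_p(1). \tag{29}
$$

As $N_n$ is asymptotically normal, $k^{1/2}|1+H_n|$ is bounded away from 0 in probability, whatever $b_n$ is. So w.h.p. the following holds on $[\theta_1,\theta_2]$. Off $\mathcal E_n$, we have $1+\Gamma<0$ and hence $g<0$. On $\mathcal E_n$, we have $1+\Gamma\ge k^{-3/5}$ and $m\ge k^{3/4}$, and hence $g>0$.

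On $[\theta_2,-1+\epsilon_n]$ we have $\mathbb P_kV^{4/7}=O_p(1)$ uniformly. Indeed, the largest observation contributes at most 1. The other capped observations contribute $O_p(j_nk^{-3/7+\varepsilon})$. The remaining ones satisfy $V=1+|\tau|R\le CT_i^{-1-\varepsilon}$.

Hölder's inequality gives $m\le(\mathbb P_kV^{4/7})^{7/10}m_2^{3/10}$, so $m^{10/3}\le O_p(1)m_2$. At the zeros of $g$ in this interval, $m=1/(1+\Gamma)\xrightarrow{p}\infty$ uniformly. Hence $m_2>m^3$ there, and $g'<0$ by (27). So this interval contains exactly one zero if $g(\theta_2)>0$, and none if $g(\theta_2)<0$. $\square$

PROOF OF THEOREM 2.1. The function $\Gamma$ increases, $\Gamma(1/\epsilon_n)\xrightarrow{p}\infty$, and $\Gamma(\hat\tau)=\gamma_0+o_p(1)$ on $\mathcal E_n$. So Proposition 3.1 counts the solutions with $\gamma\le M$. The profile $\ell$ has a strict local minimum at $\check\tau$, which makes that solution a saddle point. There $1+\Gamma=1/m\le k^{-2}$.

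Now maximize the mean log-likelihood over $\sigma$ for fixed $\tau\ge\theta$, subject to $-1\le\gamma\le M$. The result is $\log|\tau|$ where $\Gamma\le-1$, and $\ell$ where $-1\le\Gamma\le M$. Where $\Gamma\ge M$ it is $\log(\tau/M)-(1+1/M)\Gamma$, with derivative $\{(1+M)m-1\}/(M\tau)$. This derivative is negative, because $m$ decreases and $g<0$ at the point where $\Gamma=M$.

So the constrained profile is strictly decreasing on $[\theta,\infty)$, except on $[\check\tau,\hat\tau]$, where it increases. This proves (ii). For (i), put $x=1+\Gamma(\theta_1)\in[k^{-3/5},1)$. Then

$$
\ell(\hat\tau)\ge\ell(\theta_1)=\log|\theta_1|-\log(1-x)-x\ge\log|\theta|-2k^{-3}+x^2/2>\log|\theta|.
$$

Under (6), $y(t)\ge c(1-t)$. By Daniels' theorem, the empirical distribution function of the $1-T_i$ is at most $Lx$ for all $x$ with probability $1-1/L$ [Shorack and Wellner (1986), Chapter 9]. Hence $m(\tau)\le O_p(1)\tau^{-1}\log(1+\tau)$ uniformly in $\tau\ge1$. Also $\Gamma(\tau)\le\Gamma(1)+\log\tau$. By (5), w.h.p. $g<0$ on $[1/\epsilon_n,\infty)$, so $M=\infty$ is allowed. $\square$

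PROOF OF THEOREM 2.2. On $\mathcal E_n$, w.h.p., $(\hat\gamma_n,\hat\sigma_n/a(s))=(\Gamma,A_0)(\hat\tau)$, and $g$ has the sign of $\hat\tau-\tau$ on $I_n^*$. By (23) it suffices to show that $\Gamma^\circ$ and $A_0^\circ$ change by $o_p(k^{-1/2})$ between $\hat\tau$ and $\bar\tau_n$. For $\gamma_0>-1$, (22) reduces this to $\hat\tau=\bar\tau_n+o_p(k^{-1/2})$. Fix $\eta>0$.

CASE $\gamma_0>-1/2$. Choose $0<\nu<1/2+(\gamma_0\wedge0)$ and put $d=k^{-1/2+\nu}$. If $\gamma_0>0$, then $\tau_n>\theta+2d$. If $\gamma_0\le0$, then $d=o(w_n)$ and $(\theta-\vartheta(1))/w_n$ has a continuous limit law, by (15). So in that case, w.h.p.,

$$
|\theta-\tau_n|>2d,\qquad\theta-\theta'>2d. \tag{30}
$$

Suppose $\tau_n>\theta+2d$. Then $g^\circ(\tau_n)=0$ and, w.h.p., $\bar\tau_n=\tau_n+k^{-1/2}Z_n$. By (22) and (25),

$$
k^{1/2}g(\bar\tau_n\pm\eta k^{-1/2})=\mp\iota\eta+o_p(1).
$$

Hence $|\hat\tau-\bar\tau_n|\le\eta k^{-1/2}$ w.h.p.

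Suppose instead $\tau_n<\theta-2d$. Then $\bar\tau_n=\theta$ w.h.p. Since $g^\circ(\theta-2d)<0$, (22) gives $g^\circ\le-\iota d$ to the right of $\theta$ in $I_n$. At $\tau=\theta+k^{-1/2-\nu/2}$ the other terms in (25) are $o_p(d)$. So $g(\tau)<0$ and $\theta<\hat\tau<\tau$.

CASE $-1<\gamma_0\le-1/2$. Let $h=\eta k^{-1/2}$ and $\Delta=A_0/(1+\Gamma)$. By (5), $g$ has the sign of $B-\Delta$ on $I_n^*$. Likewise $B^\circ(\bar\tau_n)\le\Delta^\circ(\bar\tau_n)$, with equality if $\bar\tau_n=\tau_n$. By (22) and (23), $\Delta(\tau)=\Delta^\circ(\bar\tau_n)+O_p(k^{-1/2})$ for $\tau\in I_n^*$ within $h$ of $\bar\tau_n$. We shall use

$$
R(\tau-h,y)-R(\tau,y)=hR(\tau-h,y)R(\tau,y)\ge hR(\tau,y)^2.
$$

For the upper bound take $f=R(\bar\tau_n+h,y^\circ)$ and $K=\int f^2\ge J_n$. This function is nonincreasing, is at most $1/h$, and depends on the sample only through $\min T_i$. Given that minimum, the other $T_i$ are i.i.d. uniform to its right. So $\mathbb P_kf$ has conditional mean at most $\int f+1/(kh)$ and conditional variance at most $K/k$. Also $\int f\le B^\circ(\bar\tau_n)-hK$. With (24),

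$$
k^{1/2}(B-\Delta)(\bar\tau_n+h)\le-\eta K+O_p(K^{1/2}+j_n).
$$

By (19) this is negative w.h.p., so $\hat\tau<\bar\tau_n+h$.

The lower bound $\hat\tau>\bar\tau_n-h$ is trivial unless $\tau_n-h\ge\theta_1$. In that case $\bar\tau_n=\tau_n$, and we take $f=R(\tau_n,y^\circ)$ and $K=\int f^2\ge J_n$. Since $kt_n\to\infty$, w.h.p. $\mathbb F_k(t)\ge t/2$ for all $t\ge t_n$ [Shorack and Wellner (1986), Chapter 10]. As $f$ is nonincreasing and constant on $(0,t_n]$, this gives $\mathbb P_kf^2\ge K/2$. From $B(\tau_n-h)\ge\mathbb P_kf+h\mathbb P_kf^2$ we get

$$
k^{1/2}(B-\Delta)(\tau_n-h)\ge\eta K/2-O_p(K^{1/2}),
$$

which is positive w.h.p.

CASE $\gamma_0=-1$. The function $G=1+\Gamma-1/m$ has the sign of $g$. Consider $\tau\in I_n$ with $\delta=\tau-\theta^\circ\ge k^{-2/3}/2$, and note that $\delta\to0$ uniformly.

For $t\le1/2$ we have $1/R(\tau,y^\circ(t))\le\delta+Ct^{1-\varepsilon}$. Hence

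$$
-(m^\circ)'=\int R(1+|\tau|R)\ge c\delta^{-1+\varepsilon}.
$$

With (28) this gives $(G^\circ)'=B^\circ+(m^\circ)'/(m^\circ)^2\le-\delta^{-0.9}$.

Apply (26) to $f=R(\tau,y^\circ)\le\min(1/\delta,Ct^{-1-\varepsilon})$, with $\beta$ close to $1/2$. Together with (23), (24) and $m,m^\circ\ge1$, this shows that, uniformly,

$$
|m-m^\circ|+|G-G^\circ|\le O_p(k^{-1/2})\,\delta^{-0.6}. \tag{31}
$$

Let $\delta_n=(\tau_n\vee\theta_3)-\theta^\circ$ and $h=k^{-1/2}\delta_n^{0.26}$. Then $h=o(\delta_n)$, because $\delta_n\ge k^{-2/3}$. Since $G^\circ(\tau_n\vee\theta_3)\le0$,

$$
G^\circ\big((\tau_n\vee\theta_3)+h\big)\le-ck^{-1/2}\delta_n^{-0.64}.
$$

By (31), $\hat\tau<(\tau_n\vee\theta_3)+h$ w.h.p.

If $\tau_n\ge\theta_3$, then $\bar\tau_n=\tau_n$ and $G^\circ(\tau_n)=0$, and the same argument gives $\hat\tau>\tau_n-h$. Otherwise $\hat\tau$ and $\bar\tau_n$ both lie in $[\theta',\theta^\circ+2k^{-2/3}]$. In either case, by (28), both $\tau$ and $\Gamma^\circ$ change by $o(k^{-1/2})$ between the two points. So does $A_0^\circ=\Gamma^\circ/\tau$. This proves (9).

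It remains to prove the last assertion. Since $W_n=O_p(1)$, we may take $s=lk/n$ with deterministic $l=1+O(k^{-1/2})$. Underline the quantities that belong to $k/n$, and put $v=\underline y(l)$. By monotonicity (7) holds locally uniformly, so $v=1-l+o(k^{-1/2})$.

Multiplying $a(s)$ by a factor tending to 1 only rescales $\tau$ and $\sigma$, and preserves (9). So we may assume $a(s)=(1+\gamma_0v)a(k/n)$. Then $y^\circ(t)=(\underline y^\circ(lt)-v)/(1+\gamma_0v)$. The increasing map

$$
\Lambda(\tau)=\tau\,\frac{1+\gamma_0v}{1+\tau v}
$$

sends $\underline\theta^\circ,\underline\theta',\underline\theta$ to $\theta^\circ,\theta',\theta$. On $\underline I_n$ the fraction is $1+o(k^{-1/2})$. Substitution in (3) gives

$$
A_j^\circ(\Lambda(\tau))=\Big(\frac{1+\tau v}{1+\gamma_0v}\Big)^{j+1}\frac1l\int_0^l\int_v^{\underline y^\circ(t)}\frac{(x-v)^j}{(1+\tau x)^{j+1}}\,dx\,dt.
$$

Up to $o(k^{-1/2})$, this equals $\underline A_0^\circ+v(\underline A_0^\circ-1)$ for $j=0$, and $\underline A_1^\circ+v(\underline A_1^\circ-\underline B^\circ)$ for $j=1$. Both brackets tend to 0 by Lemma 3.2. So, uniformly on $\underline I_n$, the values of $A_0^\circ,\Gamma^\circ,g^\circ$ at $\Lambda(\tau)$ differ by $o(k^{-1/2})$ from those of $\underline A_0^\circ,\underline\Gamma^\circ,\underline g^\circ$ at $\tau$.

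Compare the points $\Lambda^{-1}(\tau_n\vee\theta')$ and $\underline\tau_n\vee\underline\theta'$. After enlarging $\epsilon_n$ if necessary, both lie in $\underline I_n$. If they differ, one of the functions $g^\circ(\Lambda(\cdot))$ and $\underline g^\circ$ vanishes at the larger point, and the other is nonpositive at the smaller. Since $(\underline g^\circ)'\le-c$, their distance is $o(k^{-1/2})$.

W.h.p., replacing $\tau_n$ by $\tau_n\vee\theta'$ does not change (8). For $-1/2<\gamma_0\le0$ this follows from (30), and otherwise it is immediate. Hence the two versions of $\bar\tau_n$ differ by $o_p(k^{-1/2})$. Finally, the factor $a(s)/a(k/n)=1+\gamma_0v$ produces the term $k^{-1/2}\gamma_0W_n$. $\square$

PROOF OF COROLLARY 2.1. For $\gamma_0>-1/2$ put $e=-\log T$ and $R=(1-T^{\gamma_0})/\gamma_0$. Then $\operatorname{var}R=\iota$ and $\operatorname{cov}(R,e)=(1+\gamma_0)^{-2}$. Moreover

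$$
\iota z(T)=-\frac{1+\gamma_0}{\gamma_0}\Big(R-\frac{e}{(1+\gamma_0)^2}\Big)
$$

for $\gamma_0\ne0$, while $z(T)=e^2/2-2e$ for $\gamma_0=0$. It follows that $N_n$ and $Z_n$ are asymptotically independent and normal, with variances 1 and $(1+\gamma_0)^2p$. Also $(N_n,E_n)\xrightarrow{d}(N,E)$, by the central limit theorem given $\min T_i$. By (22), the derivative of $(\Gamma^\circ,A_0^\circ)$ tends to $(1,-1)/(1+\gamma_0)$ on $I_n$.

If $\gamma_0>0$, then $\pi_n=0$ and w.h.p. $\bar\tau_n=\tau_n+k^{-1/2}Z_n$, so (9) gives (11). Let $\gamma_0\le0$. Monotonicity of $y$ shows that

$$
\tau_n<\vartheta(x)\ \Rightarrow\ \pi_n\ge x,\qquad\tau_n\ge\vartheta(x)\ \Rightarrow\ \pi_n\le x. \tag{32}
$$

If $\pi_n\to0$, then $\tau_n\ge\vartheta(1)$ and w.h.p. $\tau_n\ge\theta$. So again $\bar\tau_n=\tau_n+k^{-1/2}Z_n$ w.h.p., using (30) when $\gamma_0>-1/2$. If $k^{1/2}w_n\to0$, then $Z_n=0$ and $\theta=\vartheta(1)+o_p(k^{-1/2})$, by (15). This is always so for $\gamma_0<-1/2$. In both cases (9) gives (11), and (i) follows by passing to subsequences.

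In (ii), relations (15) and (32) give $(\tau_n-\vartheta(1))/w_n\to q(\pi)$. Also $k^{-1/2}Z_n=o_p(w_n)$. Hence $(\bar\tau_n-\vartheta(1))/w_n\xrightarrow{d}q(E\wedge\pi)$, and (12) follows.

If the condition in (iii) fails, then (ii) applies along a subsequence. The variable $q(E\wedge\pi)$ is neither degenerate nor normal. By Cramér's decomposition theorem the first component of the limit in (12) is not normal either. Convergence of types then excludes a normal limit under any normalization.

The unconditional statements follow in the same way from the second part of Theorem 2.2, with $nU_{1,n}=E_n(1+o_p(1))$ in place of $E_n$. $\square$

In the remaining proofs we may replace $a$ by an asymptotically equivalent function. This leaves $\pi_n$ and $\gamma_n$ unchanged, and changes $w_n$ by a factor tending to 1.

When $\gamma_0+\rho<0$, we can choose $a$ and $\Phi$ so that (13) is uniform on $[0,1]$ [de Haan and Ferreira (2006), Theorem 2.3.6]. For $\gamma_0<0$ it follows that

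$$
\log\{t^{\gamma_0}(1+\theta^*y(t))\}=\Phi(s)(\psi(t)+o(1)), \tag{33}
$$

where $\psi(t)=\gamma_0(t^{-\rho}-1)/(\gamma_0+\rho)$ for $\rho<0$, and $\psi(t)=-\log t$ for $\rho=0$. The left-hand side is the increment from $s$ to $st$ of the function $\log\{s^{\gamma_0}(x^*-Q(s))\}$. By Theorem B.2.18 of the same book, the $o(1)$ term is therefore uniform on $(0,1]$ if $\rho<0$, and is at most $Ct^{-\varepsilon}$ in absolute value if $\rho=0$.

PROOF OF COROLLARY 2.2. Theorem 2.1 and (29) give the probability of a solution, and settle the case $b=-\infty$.

If $b$ is finite, then $1+\Gamma(\theta_3)=O_p(k^{-1/2})$, while $m(\theta_3)=O_p(k^\varepsilon)$ by (28) and (31). So $g(\theta_3)<0$ w.h.p., and (29) gives $\hat\gamma_n=\max(H_n,-1)+o_p(k^{-1/2})$.

If $b=\infty$, use (9). The points $\bar\tau_n$ and $\tau_n\vee\vartheta(1)$ either coincide or both lie in $[\theta',\theta^*]$, where $\Gamma^\circ$ varies by $o(k^{-1/2})$.

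Finally, under the second-order assumptions (33) gives $b_n\to\lambda\int\psi$ for every $s_n\sim k/n$. $\square$

PROOF OF COROLLARY 2.3. We first evaluate (5) at $\theta^*$ for the uncapped law of $y(T)$. If $\gamma_0<0$, then (33) gives

$$
\Gamma=\gamma_0+\Phi(s)\Big(\int\psi+o(1)\Big),\qquad m=\frac1{1+\gamma_0}-\Phi(s)\Big(\int t^{\gamma_0}\psi+o(1)\Big),
$$

and so $g=-\kappa\Phi(s)(1+o(1))$. If $\gamma_0=0$, then $\theta^*=0$ and $g=\frac12\int y^2-(\int y)^2$, and (13) gives the same formula.

Capping changes this value by $o(D_n)$. For $\gamma_0>-1/2$ the change is $O(t_n^{1+\gamma_0-\varepsilon})$, by Lemma 3.2. For $\gamma_0=-1/2$ it is $O(t_n^{1/2})$, because $\phi_0+|\theta^*|\phi_1=R\le Ct^{-1/2}$ by (33).

Fix $x>0$. By (33) and (13), $\theta^*-\vartheta(x)\sim|\gamma_0|(x/k)^{|\gamma_0|}$ if $\gamma_0<0$, and $y(x/k)=\log(k/x)+o(1)$ if $\gamma_0=0$. With (15), this gives the stated behavior of $w_n$.

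On $[\vartheta(x),\theta^*]$ we have $(g^\circ)'\to-\iota$ if $\gamma_0>-1/2$. If $\gamma_0=-1/2$, this interval has length $O(k^{-1/2})=o(t_n^{1/2})$. So (33) gives $R(\tau,y(t))\sim y(t)t^{-1/2}$ uniformly for $t\ge t_n$, and $\int R^2(\tau,y^\circ)\sim4\log k$. Since $R^2=2(\phi_1-\tau\phi_2)$, (16) then gives $(g^\circ)'\sim-4\log k$.

In all cases, therefore,

$$
g^\circ(\vartheta(x))=D_nx^{|\gamma_0|}(1+o(1))-\kappa\Phi(s)(1+o(1)).
$$

As $g^\circ$ decreases on $I_n$, this is negative exactly when $\tau_n<\vartheta(x)$. Now apply (32). $\square$

PROOF OF COROLLARY 2.4. Take $F$ standard normal, $u=Q(s)$ and $a(s)=1/u$, so that (6) holds. The density of $y(T)$ is proportional to $\exp\{-x-x^2/(2u^2)\}$ on $(0,\infty)$. For this law, at $\tau=\theta^*=0$,

$$
A_0=1-2u^{-2}+O(u^{-4}),\qquad A_1=1-5u^{-2}+O(u^{-4}),\qquad A_2=2+O(u^{-2}).
$$

So $g(0)=-u^{-2}+O(u^{-4})$ and $g'(0)=-1+O(u^{-2})$. By Lemma 3.2, capping changes these values by $o(k^{-1/2})$, and $(g^\circ)''$ is bounded on $I_n$.

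Fix $x>0$ and put $\zeta=y(x/k)=u(Q(x/n)-u)$. Then $\zeta\to\infty$ and $\zeta=k^{o(1)}$. Taylor's formula gives

$$
\zeta u^2g^\circ(\vartheta(x))=u^2-\zeta+O(\zeta/u^2+u^2/\zeta)=(u^2-\zeta)(1+o(1))+O(1),
$$

where the constant in $O(1)$ does not depend on $x$. By (32) there is thus a constant $C$ such that, for each $x$ and all large $n$,

$$
Q(x/n)\ge2u+C/u\ \Rightarrow\ \pi_n\ge x,\qquad Q(x/n)\le2u-C/u\ \Rightarrow\ \pi_n\le x.
$$

Since $1-F(u)=k/n$, Mills' ratio gives

$$
n\{1-F(2u\pm C/u)\}\asymp k^4n^{-3}\log^{3/2}(n/k).
$$

The right-hand side has exact order $(k/k_n^*)^4$ for $k\le n^{0.9}$, and both tend to infinity for larger $k$. Hence $\pi_n\to0$ if and only if $k/k_n^*\to0$, and $\pi_n\to\infty$ if $k/k_n^*\to\infty$.

Now apply Corollary 2.1, noting that $k^{1/2}w_n\to\infty$ and that $q(E)=-\log E$ is standard Gumbel. The last claim follows from $w_n=1/\{uQ(1/n)(Q(1/n)-u)^2\}$. $\square$
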